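\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{center}
{\large\bf Adamchuk's sum modulo higher prime powers\\ and Bernoulli--Hurwitz numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
We evaluate $\sum_{k\le 2p^a/3}\binom{2k}k$ modulo $p^3$ for every prime $p>3$ and every $a\in\Z^+$. For example, if $4p=L^2+27K^2$, then
$$
\sum_{k=1}^{\frac23(p^a-1)}\binom{2k}k\equiv\frac{4p^2}{L^2}\,U_{p-4}\pmod{p^3},
$$
where the $U_n$ are Bernoulli--Hurwitz numbers of the elliptic curve $y^2=1-4x^3$. This sharpens Mao's theorem on Adamchuk's conjecture and contains Z.-W. Sun's extension of that conjecture. For $p\equiv1\pmod 3$ we also find the sum modulo $p^4$, and we express the difference between the sums for $a$ and $a-1$ modulo $p^{3a}$ by a $p$-adic $L$-value.

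\section{Introduction}
Partial sums of central binomial coefficients satisfy many congruences modulo prime powers. Throughout, $p>3$ is a prime and $a\in\Z^+$. Sun and Tauraso \cite{ST} showed that $\sum_{k<p^a}\binom{2k}k$ is congruent modulo $p^2$ to the Jacobi symbol $\left(\frac{p^a}3\right)$. Mattarei and Tauraso \cite{MatT} expressed the next term by a Bernoulli polynomial:
\begin{equation}\label{mt}
\sum_{k=0}^{p-1}\binom{2k}k\equiv\left(\frac p3\right)-\frac{p^2}3B_{p-2}\left(\frac13\right)\pmod{p^3}.
\end{equation}
Zhang and Pan \cite{ZP} compared the sums of lengths $np^a$ and $np^{a-1}$ modulo $p^{2a}$.

Adamchuk \cite{A} predicted in 2006 that for $p\equiv1\pmod3$ the last third of the sum in \eqref{mt} vanishes modulo $p^2$. Z.-W. Sun extended this as follows (see \cite{Mao}).
\begin{conj}\label{conj}
If $p^a\equiv1\pmod3$, then
$$\sum_{k=1}^{\frac23(p^a-1)}\binom{2k}k\equiv0\pmod{p^2}.$$
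\end{conj}
Mao \cite{Mao} proved the case $p\equiv1\pmod3$. Congruences of the same kind, with other weights and other upper limits, are due to Pan and Sun \cite{PS}, Mao \cite{Mao2}, and Mao and Tauraso \cite{MaoT}. All of these have modulus $p^2$.

Our aim is to find the counterpart of \eqref{mt} for Adamchuk's sum. It involves an elliptic analogue of the Bernoulli numbers. Define integers $U_n$ by
$$
U_0=U_1=1,\qquad U_{n+2}=2\sum_{k=0}^n\binom nkU_kU_{n-k}.
$$
The sequence begins $1,1,2,4,12,40,160,720,3680,20800$, and $u(z)=\sum_{n\ge0}U_nz^n/n!$ is the elliptic function with $u''=2u^2$ and $u(0)=u'(0)=1$. Let $\omega$ be a primitive cube root of unity and let $\varpi=1.7666\ldots$ be the least positive pole of $u$. The partial fraction expansion of $u$ gives
\begin{equation}\label{hecke}
U_{k-2}=\frac{3(k-1)!}{\varpi^k}\sum_{\alpha\in1+3\Z[\omega]}\frac1{\alpha^k}\qquad(k\ge3).
\end{equation}
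So the $U_n$ are Bernoulli--Hurwitz numbers of level $3$, that is, normalized Hecke $L$-values. Formula \eqref{hecke} is not used in the proofs.

If $p\equiv1\pmod 3$, write $4p=L^2+27K^2$ with $L\equiv1\pmod3$, and put
$$
q=p,\qquad \gamma=-L,\qquad W_p=\frac{4U_{p-4}}{L^2}.
$$
If $p\equiv2\pmod3$, put
$$
q=p^2,\qquad \gamma=p^p,\qquad W_p=-\frac{4U_{p^2-4}}{p^{p-1}}.
$$
Our main result covers all $p>3$ and all $a$.
\begin{thm}\label{main}
The number $W_p$ is a $p$-adic integer. With $m=\lfloor 2p^a/3\rfloor$, we have
$$
\sum_{k=0}^{m}\binom{2k}k\equiv
\begin{cases}
1+p^2W_p\pmod{p^3}&\text{if }p^a\equiv1\pmod3,\\[3pt]
\frac23\binom{2m}m-1-p^2W_p\pmod{p^3}&\text{if }p^a\equiv2\pmod3.
\end{cases}
$$
\end{thm}
Thus Conjecture \ref{conj} is true, and its modulus can be raised to $p^3$ exactly when $p\mid W_p$. For instance, $W_5\equiv1\pmod5$, $W_7\equiv2\pmod7$ and $W_{13}\equiv0\pmod{13}$. The corresponding sums are
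$$
\sum_{k=1}^{16}\binom{2k}k=810375650\equiv5^2\pmod{5^3},\qquad
\sum_{k=1}^{4}\binom{2k}k=2\cdot7^2,\qquad
\sum_{k=1}^{8}\binom{2k}k=8\cdot13^3.
$$
We do not know whether $p\nmid W_p$ for infinitely many $p$.

The next theorem describes the dependence on $a$ to much higher precision.
\begin{thm}\label{asd}
The limit
$$\LL_p=\lim_{r\to\infty}\frac{U_{p^r(q-1)-3}}{\gamma^{p^r}}$$
exists in $\Q_p$. The number $q\LL_p/p$ lies in $\Z_p$, and it is a unit if and only if $p\nmid W_p$. For every positive integer $M\equiv2\pmod3$, with $m=(Mq-2)/3$, we have
$$
\frac1{M^2\binom{2m}m}\Bigg(\sum_{M/3<k<Mq/3}\binom{2k}k+\frac23Mq\binom{2m}m\LL_p\Bigg)\equiv0\pmod{p^2}.
$$
In particular, if $p\equiv1\pmod3$ and $m=\frac23(p^a-1)$, then
\begin{equation}\label{3a}
\sum_{k=1}^{\frac23(p^a-1)}\binom{2k}k-\sum_{k=1}^{\frac23(p^{a-1}-1)}\binom{2k}k\equiv-\frac43p^a\binom{2m}m\LL_p\pmod{p^{3a}}.
\end{equation}
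\end{thm}
The binomial coefficient on the right of \eqref{3a} has $p$-adic order $a$. Hence the left side has order exactly $2a$, for every $a$, whenever $p\nmid W_p$. The $p$-adic interpolation of numbers such as \eqref{hecke} is classical (see Katz \cite{K1,K2}). Up to normalization, $\LL_p$ is the value at $k=-1$ of the resulting $p$-adic $L$-function.

In the case treated by Mao we can determine one more digit of the sum itself. We write $[z^n]$ for the coefficient of $z^n$.
\begin{thm}\label{p4}
Let $p\equiv1\pmod3$ and $m=\frac23(p-1)$. For every $a\in\Z^+$ we have, modulo $p^4$,
$$
\sum_{k=1}^{\frac23(p^a-1)}\binom{2k}k\equiv\frac{4p(1-4p)}{3L^p}\binom{2m}mU_{p^2-p-3}
+\frac{4p^3}{L^2}\left([z^{p-2}]\log^2u(z)-\frac{2U_{p-5}}L\right).
$$
\end{thm}

These results come from the elliptic curve
$$E:\ y^2=1-4x^3,$$
which has complex multiplication by $\Z[\omega]$, with $[\omega](x,y)=(\omega x,y)$. Let $D=y\,d/dx$ be its invariant derivation. Embed $\overline{\Q}$ in $\mathbb C_p$. Let $\pi$ be the generator, congruent to $1$ modulo $3$, of the prime of $\Z[\omega]$ singled out by this embedding. Its norm is $q$. Let $R$ be the ring of integers of a finite unramified extension of $\Q_p(\omega)$. We begin by showing that Adamchuk's sum, with a weight inserted, approximates the isogeny $[\pi]$.
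\begin{thm}\label{iso}
Let $P=(x,y)$ be a point of $E$ with $x\in R^\times$ and $y\in R$. Then
$$
y\sum_{k=0}^{\frac23(q-1)}\binom{2k}kx^{3k}\equiv y([\pi]P)-12\pi^2x^{2q}\,\frac{(D^{q-2}\log x)(P)}{(q-2)!}\pmod{p^3},
$$
and the last fraction lies in $R$.
\end{thm}
So Adamchuk's congruence holds because $(1,\sqrt{-3})$ has order $3$ and is therefore fixed by $[\pi]$. The point $(\sqrt[3]{-2},3)$, of order $6$, accounts in a similar way for the congruence with weight $(-2)^k$ in \cite{MaoT}.

Complex multiplication was used to prove supercongruences for Legendre polynomials by Coster and van Hamme \cite{CvH}. Our main tool, summation over the kernel of $[\pi]$, is Coleman's trace operator \cite{Co}. The link between $p$-adic integrals of logarithms of elliptic functions and $p$-adic $L$-values goes back to Coleman and de Shalit \cite{CdS}.

Section 2 contains the proof of Theorem \ref{iso}. Theorems \ref{main}, \ref{asd} and \ref{p4} are proved in Sections 3, 4 and 5.

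\section{Proof of Theorem \ref{iso}}
Let $\nu$ be the valuation of $\mathbb C_p$ with $\nu(p)=1$. From now on, a congruence modulo $C$ means that the difference of the two sides has valuation at least $\nu(C)$. Put $\OO=\Z_p[\omega]$, $q=p^f$ and $\delta=1+2\omega$, so that $\delta^2=-3$. Write
$$
b_k=\binom{2k}k,\qquad c_n=nb_n=2(2n-1)b_{n-1},\qquad F_n=y\sum_{k=0}^{n-1}b_kx^{3k}.
$$
Since $Dx=y$ and $Dy=-6x^2$, the derivative of $F_n$ telescopes:
\begin{equation}\label{DF}
DF_n=-3c_nx^{3n-1}.
\end{equation}
Kummer's theorem on carries shows that
\begin{equation}\label{kummer}
\nu\big(b_{2(q^r-1)/3}\big)\ge1\quad(r\ge1),\qquad\text{and this valuation equals $r$ if }q=p.
\end{equation}

The curve $E$ has good reduction at $p$. Its points of order $3$ are $\pm Q=(0,\pm1)$ and $(\omega^i,\pm\delta)$. By Deuring's theorem \cite[Chapter II, \S10]{Sil}, the $q$-th power Frobenius map is the reduction of $[\pi']$ for some generator $\pi'$ of $(\pi)$. Frobenius fixes $E[3]$, so $\pi'\equiv1\pmod3$ in $\Z[\omega]$, which forces $\pi'=\pi$.

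Hence the formal group of $E$ is a Lubin--Tate group over $\OO$. By \cite{LT} it has a parameter $t$ with
$$[\pi](t)=\pi t+t^q.$$
We scale $t$ so that $dx/y=\lambda'(t)\,dt$, where $\lambda(t)=t+\cdots$ is the formal logarithm. The $(q-1)$-th roots of unity act linearly on $t$, and $\lambda(\pi t+t^q)=\pi\lambda(t)$. It follows that
\begin{equation}\label{lam}
\lambda'(t)\in\OO[[t^{q-1}]],\qquad \lambda(t)=t+\frac{t^q}{\pi-\pi^q}+\cdots.
\end{equation}
The $q$ points $T\in E[\pi]$ have parameters $t(T)=0$ and $t(T)^{q-1}=-\pi$. Sums over $T$ always run over $E[\pi]$. For a power series $\varphi$ converging on the open unit disc, define
\begin{equation}\label{J}
J(\varphi)=\sum_T\int_0^{t(T)}\varphi(t)\lambda'(t)\,dt
=\sum_{i\ge1}\frac{(-\pi)^i}{i}\,[t^{i(q-1)-1}](\varphi\lambda'),
\end{equation}
where the integral is taken term by term. If $P$ has coordinates in $R$, then the coordinates of its translate $P+t$ by the formal point lie in $R[[t]]$. So \eqref{DF} gives
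\begin{equation}\label{local}
\sum_TF_n(P+T)=qF_n(P)-3c_nJ\big(x(P+t)^{3n-1}\big).
\end{equation}
The next two lemmas estimate the two sides of this identity.

\begin{lem}\label{LemJ}
Let $\xi\in1+tR[[t]]$ and $\eta\in tR[[t]]$, and let $M\ge2$ be an integer. Then $[t^{q-2}]\log\xi\in R$, and
\begin{align}
J(\log\xi)&\equiv-\pi[t^{q-2}]\log\xi\pmod{p^2},\label{J1}\\
J(\xi^{Mq})&\equiv MqJ(\log\xi)\pmod{p^2qM^2},\label{J2}\\
J(\eta^{Mq})&\equiv0\pmod{p^4M^2}.\label{J3}
\end{align}
\end{lem}
\begin{proof}
For $i\ge1$ let $e$ be the least integer with $p^e\ge i$. We claim that
\begin{equation}\label{ie}
i-\nu(i)\ge2e+2\qquad(i\ge4).
\end{equation}
This is clear for $e=1$. For $e\ge2$ we have $i\ge5^{e-1}+1\ge2e+2$. If moreover $p\mid i$, then $i\ge5^{e-1}+5\ge3e+2$ and $\nu(i)\le e$. This proves the claim.

By \eqref{lam}, the $i$-th term of \eqref{J} is an $\OO$-linear combination of the numbers $(\pi^i/i)[t^k]\varphi$ with $k=i'(q-1)-1$ and $1\le i'\le i$. Such a $k$ is less than $p^{e+f}$, and it is prime to $p$ if $i\le3$. Therefore
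\begin{equation}\label{ik}
i-\nu(i)-\nu(k)\ge\begin{cases}i&\text{if }i\le3,\\ e+3-f&\text{if }i\ge4.\end{cases}
\end{equation}
In both cases the bound is at least $e+1$. Since $k[t^k]\log\xi\in R$, the first assertion and \eqref{J1} follow.

Put $N=Mq$. For $1\le l\le k$ we have $l[t^l]\xi^N\in NR$, so $[t^l]\xi^N$ has valuation at least $\nu(N)-(e+f-1)=\nu(M)+1-e$. Also
$$
[t^k](\xi^N-N\log\xi)=\frac Nk\,[t^k]\left((\xi^N-1)\frac{t\xi'}{\xi}\right).
$$
By \eqref{ik}, each term of $J(\xi^N-N\log\xi)$ has valuation at least $\nu(N)+\nu(M)+2$. This is \eqref{J2}.

Only the terms with $i>M$ contribute to $J(\eta^{Mq})$. For these $e\ge\nu(M)+1$, so \eqref{ie} settles the case $i\ge4$. There remains the case $M=2$, $i=3$, $k=3q-4$. Here $p\mid[t^k]\eta^{2q}$, because $\eta^{2q}$ is a series in $t^q$ modulo $p$. This proves \eqref{J3}.
\end{proof}

For a positive integer $M\equiv2\pmod3$, we define $n$ and $n'$ by
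$$M=3n-1,\qquad Mq=3n'-1.$$

\begin{lem}\label{LemTr}
There are $\beta\in\Q_p(\omega)$ and $G\in\OO[x,y]$ with $G(Q)=0$ such that, as functions of $P$,
$$
\sum_TF_{n'}(P+T)=\beta F_n([\pi]P)+p^2qM^2c_{n'}G([\pi]P).
$$
If $M=2$, then $G\in p^2\OO[x,y]$ and $\beta\equiv qc_{n'}/(2\pi)\pmod{pq}$.
\end{lem}
\begin{proof}
Let $X=x\circ[\pi]$. Comparing divisors, we get $X=A(x)/B(x)^2$ with
$$
A(x)=\prod_T\big(x-x(Q+T)\big),\qquad B(x)=B(0)\prod_{T\in(E[\pi]\setminus0)/\pm1}\left(1-\frac x{x(T)}\right).
$$
For $T\ne0$ we have $\nu(x(Q+T))\ge1/(q-1)$ and $\nu(x(T))=-2/(q-1)$. Since $X$ reduces to $x^q$, we may take $B(0)\in1+p\OO$. Then $A,B\in\OO[x]$, with $A\equiv x^q$ and $B\equiv1\pmod p$. We regard
$$h=x^q/X=B^2\,(A/x^q)^{-1}$$
as an element of the $p$-adic completion of $\OO[x,x^{-1}]$. It is congruent to $1$ modulo $p$, so $h^s$ is defined for every $s\in\Z_p$.

The $q$ functions $x(P+T)$ are the roots of the monic polynomial $A(Z)-XB(Z)^2$. Expanding its logarithm in powers of $1/Z$, we obtain
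$$
\sum_{N\ge1}\frac{Z^{-N}}N\sum_Tx(P+T)^N=-\log\frac{A(Z)}{Z^q}+\sum_{d\ge1}\frac{X^d}d\,Z^{-qd}h(Z)^d.
$$
Take $N=Mq$. Replacing $P$ by $[\omega]P$ shows that only the powers $X^d$ with $d\equiv2\pmod3$ occur. So we have a finite expansion
\begin{equation}\label{theta}
\sum_Tx(P+T)^{Mq}=\sum_{j>-n}\theta_jX^{M+3j},\qquad \theta_j=\frac{Mq}{M+3j}\,[x^{3jq}]h^{M+3j}.
\end{equation}
In particular $\theta_0\equiv q\pmod{pq}$. For $j\ne0$ we have $\theta_j=Mq\,\phi_j(M+3j)$, where
$$
\phi_j(s)=\frac{[x^{3jq}]h^s}s=\sum_{k\ge1}(s-1)\cdots(s-k+1)\,\frac{[x^{3jq}](h-1)^k}{k!}.
$$

We first bound $\phi_j$. Put $\rho(i)=\max(2i,-i)/(q-1)$, a subadditive function of $i$. The valuations of the roots of $A$ and $B$ give
$$
\nu\big([x^i](h-1)^k\big)\ge\max(k,\rho(i))\ge\frac k4+\frac34\rho(i).
$$
As $\nu(k!)<k/4$, the function $\phi_j$ is a power series in $s$ over $\OO$ whose coefficients tend to $0$ and have valuation greater than $\frac34\rho(3jq)$. This bound exceeds $9/4$ for $j<0$ and $9/2$ for $j>0$. So the coefficients are divisible by $p^3$, and by $p^5$ if $j>0$.

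Next we find zeros of $\phi_j$. If $s\in\frac12\Z$ and $0<s\le3j$, then $h^s=B^{2s}(A/x^q)^{-s}$ involves only powers $x^i$ with $i\le s(q-1)<3jq$. If $s\in\Z$ and $3j\le s<0$, then $h^s=x^{qs}A^{-s}B^{2s}$ involves only powers $x^i$ with $i\ge s(q-1)>3jq$, since $A(0)=0$. In both cases $\phi_j(s)=0$. Thus $\phi_j$ vanishes at $3j$. For $1\le l\le|j|$ it also vanishes at $3j-(6l-1)/2$ if $j>0$, and at $3j+3l-1$ if $j<0$.

Dividing $\phi_j$ by the corresponding linear factors preserves the divisibility of its coefficients. On putting $s=M+3j$, we conclude that
\begin{equation}\label{div}
\theta_j\in p^3qM^2\Pi_j\OO,\qquad
\Pi_j=\begin{cases}\prod_{l=1}^j(2n+2l-1)&\text{if }j>0,\\[2pt] \prod_{l=1}^{|j|}(n-l)&\text{if }j<0,\end{cases}
\end{equation}
and that $p^3$ may be replaced by $p^5$ if $j>0$.

By \eqref{DF} and \eqref{theta},
$$
\sum_TF_{n'}(P+T)=\sum_{j>-n}\beta_jF_{n+j}([\pi]P),\qquad\beta_j=\frac{c_{n'}\theta_j}{\pi c_{n+j}},
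$$
because the two sides are odd functions of $P$ with the same derivative. The recurrence $ib_i=2(2i-1)b_{i-1}$ shows that $\Pi_jb_k/c_{n+j}\in\Z_p$ for $\min(n,n+j)\le k<\max(n,n+j)$. So by \eqref{div}, the polynomial $\beta_j(F_{n+j}-F_n)$ is divisible by $p^2qM^2c_{n'}$, with an extra factor $p^2$ if $j>0$. It also vanishes at $Q$. The required identity follows with $\beta=\sum_j\beta_j$.

If $M=2$, then $n=1$ and only $j\ge0$ occurs, so $G\in p^2\OO[x,y]$. Taking $k=1$ above, we see that $\beta_j\in p^4q\OO$ for $j>0$. Finally $\beta_0=c_{n'}\theta_0/(2\pi)$, and $p\mid c_{n'}$ by \eqref{kummer}. This gives the congruence for $\beta$.
\end{proof}

\begin{lem}\label{key}
Let $P$ be as in Theorem \ref{iso} and put $\xi=x(P+t)/x(P)$. Then, modulo $p^2M^2c_{n'}$,
$$
F_{n'}(P)-F_n([\pi]P)\equiv\frac{3c_{n'}}q\,x(P)^{Mq}J(\xi^{Mq})\equiv3Mc_{n'}\,x(P)^{Mq}J(\log\xi).
$$
If $M=2$, then $c_{n'}\equiv2\pi\pmod{p^2}$. If $M=2$ and $q=p$, then the first congruence holds modulo $p^4$.
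\end{lem}
\begin{proof}
We have $[\pi]Q=Q$ and $F_n(Q)=F_{n'}(Q)=1$. Comparing \eqref{local} with Lemma \ref{LemTr} at $Q$, and using \eqref{J3}, we get
$$
\beta=q-3c_{n'}J\big(x(Q+t)^{Mq}\big)\equiv q\pmod{p^4M^2c_{n'}}.
$$
For $M=2$, this and Lemma \ref{LemTr} give $c_{n'}\equiv2\pi\pmod{p^2}$. The same comparison at $P$ gives
$$
F_{n'}(P)-\frac\beta qF_n([\pi]P)=\frac{3c_{n'}}q\,x(P)^{Mq}J(\xi^{Mq})+p^2M^2c_{n'}G([\pi]P).
$$
The point $[\pi]P$ has coordinates in $R$, since it reduces to the Frobenius image of an affine point. This proves the first congruence, for both moduli. The second follows from \eqref{J2}.
\end{proof}

\noindent{\it Proof of Theorem \ref{iso}}. Take $M=2$ in Lemma \ref{key} and apply \eqref{J1}. Since $F_1=y$, we get
$$
F_{(2q+1)/3}(P)-y([\pi]P)\equiv-12\pi^2x(P)^{2q}\,[t^{q-2}]\log\xi\pmod{p^3}.
$$
Now $D=d/d\lambda$ and $\lambda(t)=t+O(t^q)$. Hence $[t^{q-2}]\log\xi=(D^{q-2}\log x)(P)/(q-2)!$, and this lies in $R$ by Lemma \ref{LemJ}.\qed

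\section{Proof of Theorem \ref{main}}
Put $S_n=\sum_{k<n}b_k$ and $P_0=(1,\delta)$. Then $[\pi]P_0=P_0$ and $F_n(P_0)=\delta S_n$. Since $D^2x=-6x^2$, we have
\begin{equation}\label{xi0}
\xi_0(t):=x(P_0+t)=u(\delta\lambda(t)).
\end{equation}
Write $J_0=J(\log\xi_0)$. Lemma \ref{key} becomes
\begin{equation}\label{step}
S_{n'}-S_n\equiv3Mc_{n'}J_0/\delta\pmod{p^2M^2c_{n'}}.
\end{equation}

\begin{lem}\label{Lemlog}
If $k\ge2$ and $3\nmid k$, then $[z^k]\log u(z)=U_{k-2}/k!$.
\end{lem}
\begin{proof}
The addition law gives $x(P\pm Q)=(-1\pm y)/(2x^2)$ for $P=(x,y)$, and $P_0\pm Q=[\omega^{\pm1}]P_0$. Expanding $x(P+Q)+x(P-Q)=-x^{-2}$ at $P_0$, we find
$$
\omega u(\omega^2z)+\omega^2u(\omega z)=-u(z)^{-2}.
$$
So $u^{-2}$ and $u$ have the same coefficient of $z^j$ whenever $j\not\equiv1\pmod3$. From $3u'^2=4u^3-1$ we get $(\log u)''=(2u+u^{-2})/3$. Now take $j=k-2$.
\end{proof}

Two more lemmas are needed for the case $p^a\equiv2\pmod3$.

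\begin{lem}\label{Lempm}
For every $m\in\Z^+$ we have $S_{pm}\equiv\left(\frac p3\right)S_m\pmod{p^2c_m}$.
\end{lem}
\begin{proof}
Let $v$ be a variable. Put $w=v(1-v)$ and $\Psi_N(v)=(1-2v)\sum_{k<N}b_kw^k$. As in \eqref{DF}, we have $\Psi_N'=-c_Nw^{N-1}$. Write
$$\Delta=v^p+(1-v)^p=1+pg(w),$$
where $g\in\Z[w]$ has degree at most $(p-1)/2$. We work with power series in $v$ whose coefficients tend to $0$. The series $\tilde v=v^p/\Delta$ satisfies $\tilde v(1-\tilde v)=w^p/\Delta^2$ and $\tilde v'=pw^{p-1}/\Delta^2$. So $\Psi_m(\tilde v)$ has derivative $-pc_mw^{pm-1}\Delta^{-2m}$. Expanding $\Delta^{-2m}$ and integrating, we get
$$
\Psi_m(\tilde v)=\sum_{l\ge0}\ \sum_{0\le k\le l(p-1)/2}\alpha_{l,k}\Psi_{pm+k}(v),\qquad
\alpha_{l,k}=p^{l+1}\binom{-2m}l\frac{c_m}{c_{pm+k}}\,[w^k]g^l.
$$
The series converges because $\nu(c_N)=O(\log N)$. There is no constant of integration, because both sides vanish at $v=1/2$.

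Putting $v=0$ gives $\sum\alpha_{l,k}=1$. Putting $v=-\omega$, where $w=1$ and $\tilde v=-\omega^p$, gives $\sum\alpha_{l,k}S_{pm+k}=\left(\frac p3\right)S_m$. Therefore
$$
\left(\frac p3\right)S_m-S_{pm}=\sum_{l\ge1}\ \sum_{0\le j<k\le l(p-1)/2}\alpha_{l,k}\,b_{pm+j}.
$$
The quotient $b_{pm+j}/c_{pm+k}$ is a $p$-adic integer divided by $\prod_{i=1}^k(2pm+2i-1)$. The factors of this product that are divisible by $p$ have the form $p(2m+r)$ with $r$ odd and $0<r<l$. There are at most $l/2$ of them, and the product of these numbers $2m+r$ divides $l!\binom{-2m}l$. Hence
$$
\nu(\alpha_{l,k}b_{pm+j})\ge\nu(c_m)+l+1-\frac l2-\nu(l!)>\nu(c_m)+1,
$$
which proves the lemma.
\end{proof}

Let $(s)_j=s(s+1)\cdots(s+j-1)$ and $H_d=\sum_{j=1}^d1/j$.
\begin{lem}\label{Lemsig}
Let $p\equiv2\pmod3$, $d=(p-2)/3$ and $s=-p/3$. Then
$$
\sum_{j=0}^d4^j\frac{(s+\frac12)_j}{(s+1)_j}\equiv-\frac13\pmod{p^2}.
$$
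\end{lem}
\begin{proof}
Denote the $j$-th term by $\tau_j$ and the sum by $\sigma$. Put $w=(1-v^3)/(1-v)^3$ and consider the formal power series
$$
\Phi(v)=\frac{1+v}{1-v}\sum_{j=0}^d\tau_jw^{s+j}=(1-v^3)^sC(v).
$$
Here $C(v)=(1+v)\sum_{j=0}^d\tau_j(1-v^3)^j(1-v)^{p-1-3j}$ is a polynomial with $C(0)=\sigma$. For any exponent $k$,
$$
\frac d{dv}\left(\frac{1+v}{1-v}\,w^k\right)=\frac{(4k+2)w^k-kw^{k-1}}{(1-v)^2}.
$$
So $\Phi'$ telescopes. As $s+d=-2/3$, the result is
$$
\Phi'(v)=-s(1-v^3)^{s-1}(1-v)^{p+1}-\frac23\tau_d(1-v^3)^{-2/3}.
$$
Keep only the powers of $v$ whose exponent is $2$ modulo $3$. Put $r=v^3$, and let $C_0(r)$ be the sum of the terms of $C$ with exponent divisible by $3$. Then
$$
(1-r)C_0'(r)-sC_0(r)=-\frac s3\sum_{j=0}^d(-1)^j\binom{p+1}{3j+2}r^j.
$$
The linear map $r^j\mapsto j!/(s)_{j+1}$ sends the left side to $-C_0(0)$, as one checks on monomials. Hence
\begin{equation}\label{sig}
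3\sigma=\sum_{j=0}^d(-1)^j\binom{p+1}{3j+2}\frac{j!}{(1-p/3)_j}.
\end{equation}
Since $d$ is odd, the term $j=d$ is congruent to $-(1+p+pH_d/3)$ modulo $p^2$. For $j<d$, the $j$-th term is congruent to $p\big(\frac1{3j+1}-\frac1{3j+2}\big)$. Replacing each denominator $k$ by $p-k$ shows that
$$
\sum_{j=0}^{d}\frac1{3j+1}\equiv0,\qquad\sum_{j=0}^{d-1}\frac1{3j+2}\equiv-\frac{H_d}3\pmod p.
$$
As $3d+1=p-1$, the terms with $j<d$ add up to $p(1+H_d/3)$ modulo $p^2$. So \eqref{sig} gives $3\sigma\equiv-1\pmod{p^2}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}}. By \eqref{xi0} and Lemma \ref{Lemlog},
\begin{equation}\label{ell}
[t^{q-2}]\log\xi_0=\delta^{q-2}\frac{U_{q-4}}{(q-2)!}.
\end{equation}
Apply Theorem \ref{iso} at $P_0$, and use $\delta^{q-3}\equiv-1/3\pmod p$. We find that $U_{q-4}/(q-2)!\in\Z_p$ and
$$
S_{(2q+1)/3}\equiv1+4\pi^2\frac{U_{q-4}}{(q-2)!}\pmod{p^3}.
$$
If $q=p$, then $\pi\bar\pi=p$ and $\pi+\bar\pi=-L$, so $\pi\equiv-p/L\pmod{p^2}$. Also $(p-2)!\equiv1\pmod p$. If $q=p^2$, then $\pi=-p$, and Wilson's theorem gives $(p^2-2)!/p^{p-1}\equiv-1\pmod p$. In both cases $W_p\in\Z_p$ and $S_{(2q+1)/3}\equiv1+p^2W_p\pmod{p^3}$.

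Now take $M=2q^{r-1}$ with $r\ge2$ in \eqref{step}. Each of $M$, $c_{n'}$ and $J_0$ is divisible by $p$, by \eqref{kummer} and \eqref{J1}. So $S_{(2q^r+1)/3}$ modulo $p^3$ does not depend on $r\ge1$. This proves the theorem when $p^a\equiv1\pmod3$.

Finally let $p^a\equiv2\pmod3$, so that $m=(2p^a-1)/3$. The last digit of $m$ in base $p$ is $(2p-1)/3>p/2$, so $p\mid b_m$. With $d=(p-2)/3$ we have $pm+d=\frac23(p^{a+1}-1)$. The case already proved therefore gives
$$
1+p^2W_p\equiv S_{pm}+b_{pm}\sum_{j=0}^d4^j\frac{(pm+\frac12)_j}{(pm+1)_j}\pmod{p^3}.
$$
By Lemma \ref{Lempm}, $S_{pm}\equiv-S_m\pmod{p^3}$. By Ljunggren's congruence (see \cite{Gr}), $b_{pm}\equiv b_m\pmod{p^3}$. The denominators in the last sum are prime to $p$, and $pm\equiv-p/3\pmod{p^2}$. So that sum is congruent to $-1/3$ modulo $p^2$ by Lemma \ref{Lemsig}. It follows that
$$
1+p^2W_p\equiv-S_m-\frac13b_m=-\sum_{k=0}^mb_k+\frac23b_m\pmod{p^3},
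$$
as required.\qed

\section{Proof of Theorem \ref{asd}}
It remains to identify the constant $J_0$ in \eqref{step}. We use the $p$-adic Fourier theory of Schneider and Teitelbaum, which for $\OO=\Z_p$ is due to Amice. ``Locally analytic'' refers to the field $\Q_p(\omega)$.

\begin{lem}\label{four}{\rm(\cite[Theorem 2.3, Proposition 3.1, Lemma 3.4, Theorem 3.6]{SchT})}.
There is $\Omega\in\mathbb C_p$ with $\nu(\Omega)=\frac1{p-1}-\frac1{q-1}$ and with the following properties. For $s\in\OO$, the power series $\kappa_t(s)=\exp(s\Omega\lambda(t))$ in $t$ has integral coefficients. The map $t\mapsto\kappa_t$ is an isomorphism from the group of $\mathbb C_p$-points of the formal group onto the group of locally analytic characters of $\OO$. Every power series converging on the open unit disc has the form $t\mapsto\mu(\kappa_t)$ for a unique locally analytic distribution $\mu$ on $\OO$.
\end{lem}

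\begin{lem}\label{LemL}
The limit $\LL_p$ exists and equals $-\delta J_0/q$. If $q=p$, then
$$\LL_p\equiv-U_{p^2-p-3}/L^p\pmod{p^2}.$$
\end{lem}
\begin{proof}
Let $\mu$ be the distribution attached to $\int_0^t\log\xi_0\,d\lambda$. Putting $t=0$ gives $\mu(\OO)=0$. The characters $\kappa_{t(T)}$ are the $q$ characters of $\OO/p\OO$. Hence
$$J_0=q\,\mu(p\OO)=-q\,\mu(\OO^\times).$$
Let $k=p^r(q-1)$, which is a multiple of $3$. Expand $\mu(\kappa_t)$ near $t=0$ in powers of $\lambda(t)$. By \eqref{xi0} and Lemma \ref{Lemlog},
\begin{equation}\label{mom}
\Omega^k\mu(s^k)=\delta^{k-1}U_{k-3}.
\end{equation}
As $r\to\infty$, the polynomial $(s_0+pZ)^k$ tends to $1$ in the Gauss norm if $s_0\in\OO^\times$, and to $0$ if $s_0=0$. So $s^k$ tends to the characteristic function of $\OO^\times$ in the space of locally analytic functions, and $\mu(s^k)\to-J_0/q$. Also $\delta^k\to1$.

By \eqref{lam}, the coefficient of $t^q$ in $\kappa_t(1)$ is $\Omega/(\pi-\pi^q)+\Omega^q/q!$, and it is integral. By Wilson's theorem, $-q!/(\pi\gamma)\equiv1\pmod p$. These two facts give
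$$\Omega^{q-1}/\gamma\equiv1\pmod{\pi/\Omega}.$$
Since $\nu(\pi/\Omega)>0$, we get $\Omega^k/\gamma^{p^r}\to1$. Now \eqref{mom} proves the first assertion.

If $q=p$, then $\Omega$ is a unit and $\kappa_t(1)-1$ is an integral coordinate on the disc. The distribution $\Omega^2s^2\mu$ is attached to the integral series $D\log\xi_0$. By Mahler's theorem, $s^2\mu$ is therefore an integral measure. For $k=p(p-1)$ it follows that $\mu(s^k)\equiv\mu(\OO^\times)\pmod{p^2}$. Also $\Omega^k\equiv\gamma^p$ and $\delta^k\equiv1\pmod{p^2}$. So \eqref{mom} gives the second assertion.
\end{proof}

\noindent{\it Proof of Theorem \ref{asd}}. The number $\LL_p$ lies in $\Q_p$, being a limit of rational numbers. The claims about $q\LL_p/p$ follow from Lemma \ref{LemL}, \eqref{J1} and \eqref{ell}. By Lemma \ref{LemL}, congruence \eqref{step} reads
$$
\sum_{M/3<k<Mq/3}b_k\equiv Mq\,c_{n'}\LL_p\pmod{p^2M^2c_{n'}}.
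$$
Here $c_{n'}=\frac23(2Mq-1)b_m$. Since $q^2\LL_p\equiv0\pmod{p^2}$, we may replace $c_{n'}$ by $-\frac23b_m$. This is the asserted congruence. For \eqref{3a}, take $M=2p^{a-1}$ and use \eqref{kummer}.\qed

\section{Proof of Theorem \ref{p4}}
\noindent{\it Proof of Theorem \ref{p4}}. Here $q=p\ge7$. The difference in \eqref{3a} is divisible by $p^4$ when $a\ge2$, so we may assume that $a=1$. Put $c=c_{m+1}=\frac23(4p-1)b_m$. By Lemma \ref{key} we have $c\equiv2\pi\pmod{p^2}$ and
\begin{equation}\label{four1}
\sum_{k=1}^mb_k\equiv\frac{3c}{p\delta}\,J(\xi_0^{2p})\pmod{p^4}.
\end{equation}
Let $J^*$ denote the sum of the terms $i=1,2,3$ in \eqref{J}. By \eqref{ie} and \eqref{ik},
$$
J(\xi_0^{2p})\equiv J^*(\xi_0^{2p}),\qquad 2pJ_0\equiv2pJ^*(\log\xi_0)\pmod{p^4}.
$$
Write $\log\xi_0=\sum_{j\ge1}\ell_jt^j$, so that $j\ell_j\in\Z_p$. For $i\le3$, the coefficients of $\log^k\xi_0$ in degrees less than $ip$ have valuation at least $1-i$. Hence $p\mid J^*(\log^k\xi_0)$ for all $k$. Expanding $\xi_0^{2p}=\exp(2p\log\xi_0)$, we obtain
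\begin{equation}\label{four2}
J(\xi_0^{2p})\equiv2pJ_0+2p^2J^*(\log^2\xi_0)\pmod{p^4}.
\end{equation}

The number $J^*(\log^2\xi_0)$ involves only the coefficients of $\log^2\xi_0$ in degrees $p-2$, $2p-3$ and $3p-4$. The first is integral. The second differs from $2\ell_p\ell_{p-3}$ by a $p$-adic integer. The third has valuation at least $-1$. Therefore
$$
J^*(\log^2\xi_0)\equiv-\pi[t^{p-2}]\log^2\xi_0+\pi^2\ell_p\ell_{p-3}\pmod{p^2}.
$$
The logarithmic series gives $p\ell_p\equiv\ell_1^p=\delta^p\equiv\delta\pmod p$. By Lemma \ref{Lemlog},
$$\ell_{p-3}=\delta^{p-3}U_{p-5}/(p-3)!\equiv-2\delta^{-2}U_{p-5}\pmod p.$$
Using \eqref{xi0} and $\pi/p\equiv-1/L\pmod p$, we arrive at
$$
J^*(\log^2\xi_0)\equiv-\frac\pi\delta\left([z^{p-2}]\log^2u(z)-\frac{2U_{p-5}}L\right)\pmod{p^2}.
$$
Substitute this and $J_0=-p\LL_p/\delta$ into \eqref{four2} and \eqref{four1}. The result is
$$
\sum_{k=1}^mb_k\equiv2pc\,\LL_p+4p\pi^2\left([z^{p-2}]\log^2u(z)-\frac{2U_{p-5}}L\right)\pmod{p^4}.
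$$
Finally $\pi^2\equiv p^2/L^2\pmod{p^3}$, and since $p\mid c$ we may replace $\LL_p$ by its residue modulo $p^2$ from Lemma \ref{LemL}. This gives the stated formula.\qed

\begin{thebibliography}{99}
\small
\bibitem{A} A. Adamchuk, Comments on sequence A066796, The On-Line Encyclopedia of Integer Sequences, 2006.
\bibitem{Co} R. F. Coleman, Division values in local fields, Invent. Math. 53 (1979), 91--116.
\bibitem{CdS} R. Coleman and E. de Shalit, $p$-adic regulators on curves and special values of $p$-adic $L$-functions, Invent. Math. 93 (1988), 239--266.
\bibitem{CvH} M. J. Coster and L. van Hamme, Supercongruences of Atkin and Swinnerton-Dyer type for Legendre polynomials, J. Number Theory 38 (1991), 265--286.
\bibitem{Gr} A. Granville, Arithmetic properties of binomial coefficients. I. Binomial coefficients modulo prime powers, in: Organic Mathematics, CMS Conf. Proc. 20, Amer. Math. Soc., 1997, 253--276.
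\bibitem{K1} N. M. Katz, The congruences of Clausen--von Staudt and Kummer for Bernoulli--Hurwitz numbers, Math. Ann. 216 (1975), 1--4.
\bibitem{K2} N. M. Katz, Divisibilities, congruences, and Cartier duality, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 667--678.
\bibitem{LT} J. Lubin and J. Tate, Formal complex multiplication in local fields, Ann. of Math. 81 (1965), 380--387.
\bibitem{Mao} G.-S. Mao, Proof of a conjecture of Adamchuk, arXiv:2003.09810.
\bibitem{Mao2} G.-S. Mao, On a supercongruence conjecture of Z.-W. Sun, arXiv:2003.14221.
\bibitem{MaoT} G.-S. Mao and R. Tauraso, Three pairs of congruences concerning sums of central binomial coefficients, arXiv:2004.09155.
\bibitem{MatT} S. Mattarei and R. Tauraso, Congruences for central binomial sums and finite polylogarithms, J. Number Theory 133 (2013), 131--157.
\bibitem{PS} H. Pan and Z.-W. Sun, Proof of three conjectures on congruences, Sci. China Math. 57 (2014), 2091--2102.
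\bibitem{SchT} P. Schneider and J. Teitelbaum, $p$-adic Fourier theory, Doc. Math. 6 (2001), 447--481.
\bibitem{Sil} J. H. Silverman, Advanced Topics in the Arithmetic of Elliptic Curves, Grad. Texts in Math. 151, Springer, 1994.
\bibitem{ST} Z.-W. Sun and R. Tauraso, On some new congruences for binomial coefficients, Int. J. Number Theory 7 (2011), 645--662.
\bibitem{ZP} Y. Zhang and H. Pan, On the Atkin and Swinnerton-Dyer type congruences for some truncated hypergeometric ${}_1F_0$ series, arXiv:1810.09370.
\end{thebibliography}

\end{document}
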